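\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\SQ}{\mathit{SQ}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\core}{\mathit{Core}}
\newcommand{\early}{\mathit{Early}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\title{Tight Bounds on the Number\\ of Parameterized Squares in Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parameterized square is a word $xy$ in which $y$ is obtained from $x$ by permuting the alphabet.
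The question of how many such factors a word of length $n$ over $\sigma$ letters can have goes back to Kociumaka et al.\ (Theor.\ Comput.\ Sci., 2016).
The best known bounds were $\Omega(\sigma n)$ and $\sigma!\,\sigma n$.
We close this gap, including the leading constant.
For $\sigma\to\infty$ and $n\ge\sigma!$, the maximum number of different parameterized squares is
$(\frac14+o(1))\,n\,g(\sigma)\sqrt{\sigma\ln\sigma}$,
where $g(\sigma)=\exp((1+o(1))\sqrt{\sigma\ln\sigma})$ is the largest order of a permutation of $\sigma$ elements.
We also determine the order of growth for all $n\ge g(\sigma)^2$.
If squares are counted up to renaming of letters, we show that the maximum is $(1-o(1))\sigma n$, so the upper bound of Hamai et al.\ (SPIRE 2024) is asymptotically exact.
The proofs combine runs, synchronizers, and products of random conjugates of a permutation.
\end{abstract}

\section{Introduction}
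Squares are the simplest repetitions in words.
A word of length $n$ has at most $2n$ different square factors~\cite{FS}, and in fact at most $n$~\cite{BL}, whatever its alphabet.
The alphabet starts to matter when the halves of a square need only agree up to renaming of letters, as in the parameterized matching of Baker~\cite{Baker}.

Let $\Sigma=\{0,\ldots,\sigma-1\}$, where $\sigma\ge2$. For non-empty words $x,y$ over $\Sigma$, we use the following terms:
\begin{itemize}
\item $x$ and $y$ \emph{p-match}, written $x\approx y$, if a permutation of $\Sigma$, applied to each letter, maps $x$ to $y$;
\item $xy$ is a \emph{parameterized square} (a \emph{p-square}) with \emph{base} $|x|$ if $x\approx y$;
\item two p-squares are \emph{different} if they differ as words, and \emph{non-equivalent} if they do not p-match.
\end{itemize}
For example, the p-squares $\mathtt{0110}$ and $\mathtt{1001}$ are different but equivalent.
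Let $\SQ(n,\sigma)$ be the maximum number of different p-square factors in a word of length $n$ over $\Sigma$.
Let $\SQ'(n,\sigma)$ be the maximum number of pairwise non-equivalent ones.

Kociumaka, Radoszewski, Rytter, and Wale\'n~\cite{KRRW} introduced both functions and proved that
$\SQ(n,\sigma)\le2(\sigma!)^2n$ and $\SQ'(n,\sigma)\le2\sigma!\,n$.
They left the true dependence on $\sigma$ open.\footnote{As we recall it, the conjectured orders were $\sigma n$ for $\SQ$ and $n$ for $\SQ'$. Our results exclude both.}
The best upper bounds so far are due to Hamai et al.

\begin{fact}[\cite{HTNIB}]\label{fct:hamai}
$\SQ'(n,\sigma)<\sigma n$. Consequently, $\SQ(n,\sigma)<\sigma!\,\sigma n$.
\end{fact}

Ordinary squares give $\SQ'(n,\sigma)=\Omega(n)$.
The order-preserving squares of Gawrychowski, Ghazawi, and Landau~\cite{GGL} give $\SQ(n,\sigma)=\Omega(\sigma n)$.
We are not aware of better lower bounds.
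The size of $\SQ(n,\sigma)$ also governs the cost of listing p-squares, due to a result of Nakashima, Radoszewski, and Wale\'n.

\begin{fact}[\cite{NRW}]\label{fct:nrw}
All different p-squares in a word of length $n$ over $\Sigma$ can be reported in $\Oh(n\sigma\log\sigma+C)$ time, where $C$ is their number.
\end{fact}

In~\cite{NRW}, this running time is bounded by $\Oh(n(\sigma+1)!)$.

\paragraph{Our results}
Let $g=g(\sigma)$ be \emph{Landau's function}, the largest order of a permutation of $\Sigma$. We put
$$K=\min(n,\sigma!),\qquad \Lambda=\frac{\ln K}{\ln g}.$$
The main result is that $\SQ(n,\sigma)=\Theta(ng\Lambda)$ whenever $n\ge g^2$, and that the constant tends to $\frac14$ as $\Lambda\to\infty$.
In particular,
$$\SQ(n,\sigma)=\left(\tfrac14+o(1)\right)n\,g(\sigma)\sqrt{\sigma\ln\sigma}\qquad\text{for }\sigma\to\infty,\ n\ge\sigma!.$$
Thus the dependence on $\sigma$ is superpolynomial but subexponential.
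It follows that the algorithm of Fact~\ref{fct:nrw} always runs in $\Oh(ng\sqrt{\sigma\log\sigma})$ time, which is worst-case optimal for $n\ge\sigma!$.

We also prove that $\SQ'(n,\sigma)=(1-o(1))\sigma n$ when $\sigma$ and $n/\sigma$ tend to infinity.
We do not determine the exact constants for a fixed alphabet, nor the order of $\SQ(n,\sigma)$ for $n<g^2$.

Parts of our proofs resemble the method with which Kociumaka et al.~\cite{anti} count antipowers.
They assign each regular fragment to a maximal repetition that \emph{generates} it, so that a repetition accounts for whole intervals of starting positions.
To count different factors, they discard the positions that repeat after one period, and they align factors by a \emph{synchronizer}, a position that can be read off the factor itself.
We borrow their terms and assign periodic p-squares to parameterized repetitions in a similar way.
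A single such repetition generates $\Oh(g)$ different p-squares per letter.
The new phenomenon is that repetitions can be nested without repeating any factor, until the $\sigma!$ renamings are used up.
This takes about $\Lambda$ levels.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} collects properties of parameterized periods.
Section~\ref{sec:noneq} is a warmup on non-equivalent p-squares.
The upper bound on $\SQ(n,\sigma)$ is proved in Section~\ref{sec:upper}.
In Section~\ref{sec:perm}, we find permutations of order $g$ whose powers have almost no coinciding products.
Section~\ref{sec:lower} turns them into words that attain the upper bound.

\section{Preliminaries}\label{sec:prelim}
Positions in words start from $0$.
We write $[i\dd j)=\{i,\ldots,j-1\}$ and $w[i\dd j)=w[i]\cdots w[j-1]$.
As in~\cite{anti}, a \emph{fragment} is a factor together with its position.
Permutations are composed from right to left.

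\begin{fact}[\cite{Landau}]\label{fct:landau}
The value $g(\sigma)$ is the largest product of pairwise coprime prime powers whose sum is at most $\sigma$.
Moreover, $\ln g(\sigma)=(1+o(1))\sqrt{\sigma\ln\sigma}$.
\end{fact}

An integer $q\ge1$ is a \emph{p-period} of a word $u$ if there is a permutation $f$ of $\Sigma$ with $u[i+q]=f(u[i])$ for all $i\in[0\dd|u|-q)$.
The smallest p-period is denoted by $\per(u)$.
A p-period of $u$ is inherited by the fragments of $u$ and by the words that p-match $u$.
Two equal-length fragments of $u$ p-match if their starting positions differ by a multiple of a p-period.

The next lemma is a weak relative of the known parameterized periodicity lemmas~\cite{AG,HTNIB,HNI}.
We prove it in the form that we need.

\begin{lemma}\label{lem:per}\mbox{ }
\begin{enumerate}
\item[(a)] If two fragments with p-period $q$ share at least $(\sigma+1)q$ positions, then their union has p-period $q$.
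\item[(b)] If $u$ has p-period $q'$, and a fragment of $u$ of length at least $q'+(\sigma+1)q$ has p-period $q$, then $u$ has p-period $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f$ and $f'$ be the permutations of the two fragments.
In the first fragment, the letters at positions congruent modulo $q$ follow a cycle of $f$, which has length at most $\sigma$.
Hence any $\sigma q$ consecutive positions of this fragment contain all its letters. The same holds for the second fragment.
The permutations $f$ and $f'$ agree on the letters at the first $\sigma q$ shared positions, so they agree on all letters of the union.
Any two positions of the union at distance $q$ lie in one of the fragments, and the claim follows.

(b) Let $v$ be the given fragment.
Any fragment of $u$ of length $(\sigma+1)q+1$ can be shifted by a multiple of $q'$ so that it starts at one of the first $q'$ positions of $v$.
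It then lies inside $v$.
Thus all fragments of this length have p-period $q$, and we merge them one by one using (a).
\end{proof}

Let $\tau=2\sigma(\sigma+2)$. We call a word $u$ \emph{periodic} if $|u|\ge\tau\cdot\per(u)$, and \emph{aperiodic} otherwise.

\begin{lemma}\label{lem:div}
The base of a periodic p-square $z$ is a multiple of $\per(z)$.
\end{lemma}
\begin{proof}
Let $\ell$ be the base and $q=\per(z)$. Suppose that $\rho=\ell\bmod q$ is positive.
Then $z[0\dd\ell)\approx z[\ell\dd2\ell)\approx z[\rho\dd\rho+\ell)$, so $z[0\dd\rho+\ell)$ has p-period $\rho$.
We have $\ell\ge\tau q/2\ge q+(\sigma+1)\rho$.
By Lemma~\ref{lem:per}(b), $z$ has p-period $\rho<q$, a contradiction.
\end{proof}

\section{Warmup: Non-equivalent p-squares}\label{sec:noneq}
Consider a word that repeats a list of all $\sigma$ letters.
All its equal-length fragments p-match, so it has many p-square fragments but few non-equivalent ones.
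We occasionally swap two letters in the list.
A swap close to the center of a p-square is not visible in either half, but it gives the whole p-square a synchronizer.

\begin{theorem}\label{thm:noneq}
If $n\ge\sigma$ and $M=\floor{\sqrt{\min(\sigma,n/\sigma)}}$, then $(1-5/M)\,\sigma n\le\SQ'(n,\sigma)<\sigma n$.
\end{theorem}
\begin{proof}
The upper bound is Fact~\ref{fct:hamai}. For the lower bound, we may assume that $M>5$.
Let $u_0=0\,1\cdots(\sigma-1)$.
For $t\in[1\dd M)$, obtain $u_t$ from $u_{t-1}$ by swapping the letters at positions $0$ and $t$.
Put $h=\floor{n/(M\sigma)}$ and $D=h\sigma$.
Let $w$ be the word $u_0^hu_1^h\cdots u_{M-1}^h$, padded arbitrarily to length $n$.

Choose integers $t,c,\ell$ such that
$$1\le t<M,\qquad tD-\sigma+t<c\le tD,\qquad \sigma\le\ell\le D-\sigma,$$
and consider $z=w[c-\ell\dd c+\ell)$.
Its first half is a factor of $u_{t-1}^h$.
Its second half is a factor of $u_t^{h+1}$, because $u_{t-1}$ and $u_t$ agree after position $t$.
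In each half, two letters are equal exactly when their distance is a multiple of $\sigma$.
Hence $z$ is a p-square.

The fragment $z$ contains exactly one pair of equal letters at distance smaller than $\sigma$, at positions $tD-\sigma+t$ and $tD$ of $w$.
This pair is our synchronizer, and renaming letters does not affect it.
Its distance determines $t$, its offset in $z$ then determines $c$, and $|z|$ determines $\ell$.
So different triples $(t,c,\ell)$ give non-equivalent p-squares.
Since $M^2\le\sigma$ and $M^2\sigma\le n$, the number of triples is at least
$$(M-1)(\sigma-M)\left(\tfrac nM-3\sigma\right)\ \ge\ \sigma n\left(1-\tfrac1M\right)^2\left(1-\tfrac3M\right)\ \ge\ \sigma n\left(1-\tfrac5M\right).\qedhere$$
\end{proof}

\section{An upper bound on the number of different p-squares}\label{sec:upper}
We fix a word $w$ of length $n$ and assume that $\sigma$ is large. In particular, $g\ge\tau$ by Fact~\ref{fct:landau}.
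Each class of the relation $\approx$ contains at most $K=\min(n,\sigma!)$ different factors of $w$.
We treat aperiodic and periodic p-squares separately.

\subsection{Aperiodic p-squares}
\begin{lemma}\label{lem:scale}
For any position $i$ and integer $L\ge1$, at most $\sigma+2+\tau$ aperiodic p-squares with base in $[L\dd2L)$ start at $i$.
\end{lemma}
\begin{proof}
Let these p-squares be $x_1y_1,\ldots,x_my_m$, with bases $\ell_1<\dots<\ell_m$.
Let $\delta_j=\ell_{j+1}-\ell_j$ and $q=\per(w[i\dd i+L))$.
Both $y_j$ and the length-$\ell_j$ prefix of $y_{j+1}$ p-match $x_j$, and they start $\delta_j$ positions apart.
Hence $\delta_j$ is a p-period of $y_j$, and so of $x_j$. In particular, $\delta_j\ge q$.

Suppose that $\delta_j\le L/\tau$ for some $j\ge\sigma+2$.
Then $L\ge\delta_j+(\sigma+1)q$, so $x_j$ has p-period $q$ by Lemma~\ref{lem:per}(b).
Therefore its prefix $x_1$ has p-period $q$, and so does $y_1$.
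The fragments $x_j$ and $y_1$ share $\ell_j-\ell_1\ge(\sigma+1)q$ positions.
By Lemma~\ref{lem:per}(a), $x_1y_1$ has p-period $q\le L/\tau$.
This contradicts the aperiodicity of $x_1y_1$.

Thus $\delta_j>L/\tau$ for all $j\ge\sigma+2$. The gaps $\delta_j$ sum to less than $L$, which gives the bound.
\end{proof}

Fraenkel and Simpson~\cite{FS} and Hamai et al.~\cite{HTNIB} charge a square to its last occurrence.
We use the last $K$ occurrences of each class instead.

\begin{lemma}\label{lem:aper}
The word $w$ has $\Oh(n\sigma^3\log\sigma)$ different aperiodic p-squares.
\end{lemma}
\begin{proof}
Call a fragment \emph{late} if fewer than $K$ fragments that p-match it start further to the right.
In each class of $\approx$, there are at least as many late fragments as different factors.
So it suffices to count late aperiodic p-square fragments.

Suppose that late p-squares $z_0,\ldots,z_m$ start at position $i$ and that their bases satisfy $\ell_t\ge2\ell_{t-1}$.
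Every word that p-matches $z_t$ has fragments p-matching $z_{t-1}$ at offsets $0$ and $\ell_t$.
By induction, a fragment p-matching $z_0$ starts at $i+\sum_{t\in I}\ell_t$ for every $I\subseteq\{1,\ldots,m\}$.
These $2^m$ positions are distinct. As $z_0$ is late, $2^m\le K$.

Now consider the intervals $[2^t\dd2^{t+1})$ that contain the base of a late p-square starting at $i$.
Taking one base from every second such interval gives a sequence as above.
Hence there are at most $2(\log_2K+1)=\Oh(\sigma\log\sigma)$ such intervals, and we apply Lemma~\ref{lem:scale} to each.
\end{proof}

\subsection{P-squares generated by a run}
In this paper, a \emph{run} is a periodic fragment $R$ of $w$ such that no extension of $R$ by one letter of $w$ has p-period $\per(R)$.
The run \emph{generates} those of its fragments whose length is a positive multiple of $2\per(R)$.
All of them are p-squares, and for each length their starting positions form an interval.

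Every periodic p-square fragment $z$ is generated by a run.
Indeed, extend $z$ as long as it keeps the p-period $\per(z)$.
The result has no smaller p-period, since it contains $z$. So it is a run, and it generates $z$ by Lemma~\ref{lem:div}.

For a run $R=w[a\dd b)$ with $q=\per(R)$, we define:
\begin{itemize}
\item the \emph{exponent} $\eta(R)=|R|/q$, which is at least $\tau$;
\item $r(R)$, the smallest $r\ge1$ such that any two letters of $R$ at distance $qr$ are equal;
\item $\core(R)=[a+(\sigma+2)q\dd b-(\sigma+2)q)$;
\item $\early(R)=\{x\in\core(R): x+q\cdot r(R)\in\core(R)\}$;
\item $D(R)$, the number of different factors that $R$ generates.
\end{itemize}
The value $r(R)$ is at most the order of a permutation witnessing the p-period $q$, so $r(R)\le g$.
The choice of $\tau$ gives $|\core(R)|\ge(1-1/\sigma)|R|$.

\begin{lemma}\label{lem:gen}
There is $c_\sigma=\frac14+\Oh(1/\sigma)$ such that every run $R$ satisfies
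$$D(R)\le c_\sigma\min(\eta(R),g)\,|\core(R)|+\tfrac g4\,|\early(R)|.$$
\end{lemma}
\begin{proof}
Write $L=|R|$, $q=\per(R)$, $r=r(R)$, and $\eta=\eta(R)$.
The generated fragments of length $2jq$ start in an interval of $L-2jq+1$ positions, and they repeat after $qr$ positions. Hence
$$D(R)\le\sum_{j=1}^{\floor{L/(2q)}}\bigl(1+\min(qr,L-2jq)\bigr)\le\frac L2+J,
\qquad\text{where }J=\frac1{2q}\int_0^L\min(qr,y)\,dy.$$
If $L\le qr$, then $\eta\le g$ and $J=\eta L/4$.
If $L>qr$, then $r\le\min(\eta,g)$ and $J=rL/4+r(L-qr)/4$. In this case we use $L-qr\le|\early(R)|+L/\sigma$.
In both cases,
$$D(R)\le\tfrac L2+\tfrac14\left(1+\tfrac1\sigma\right)\min(\eta,g)\,L+\tfrac g4|\early(R)|.$$
The lemma follows from $\min(\eta,g)\ge\tau$ and $L\le|\core(R)|/(1-1/\sigma)$.
\end{proof}

\subsection{Nested runs}
Let $M(R)$ be the number of runs of $w$ that p-match $R$, including $R$ itself.
We show that this number grows quickly along a chain of nested runs.

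\begin{lemma}\label{lem:nest}\mbox{ }
\begin{enumerate}
\item[(a)] Two distinct runs with the same value of $\per$ have disjoint cores.
\item[(b)] Let $R,R'$ be runs with $\per(R)<q'=\per(R')$, and let $x$ be a position of $R$ that belongs to $\core(R')$.
If $x+jq'\in\core(R')$ for an integer $j$, then $R$ shifted by $jq'$ is a run inside $R'$ that p-matches $R$.
\item[(c)] For $R,R'$ as in (b), $M(R)\ge M(R')\cdot\eta(R')/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise Lemma~\ref{lem:per}(a) applies to the two runs, and one of them can be extended.

(b) Let $q=\per(R)$. Since $R'$ does not have p-period $q$, Lemma~\ref{lem:per}(b) shows that $R$ and $R'$ share fewer than
$q'+(\sigma+1)q<(\sigma+2)q'$ positions.
As $x\in\core(R')$, the run $R$ cannot reach either end of $R'$.
So $R$ lies inside $R'$ and $|R|<q'+(\sigma+1)q\le q'+|R|/2$, that is, $|R|<2q'$.

Let $R^+$ be $R$ extended by one letter on each side.
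All its positions are within distance $2q'$ of $x$.
Hence $R^+$ and its shift by $jq'$ both lie inside $R'$, and they p-match.
Being a run depends only on the $\approx$-class of this extended fragment, which proves (b).

(c) Let $R''$ be any run that p-matches $R'$.
It contains a renamed copy of $R^+$ at the same offset as in $R'$.
By (b), it contains at least $\floor{|\core(R'')|/q'}\ge\eta(R')/2$ runs that p-match $R$ and whose positions corresponding to $x$ are distinct elements of $\core(R'')$.
By (a), the cores of the $M(R')$ possible runs $R''$ are disjoint. So all the runs obtained are distinct.
\end{proof}

It remains to distribute the generated p-squares over the positions of $w$.

\begin{theorem}\label{thm:upper}
$\SQ(n,\sigma)\le(\frac14+o(1))\,ng\Lambda+\Oh(ng)$, where $o(1)$ refers to $\sigma\to\infty$ and is uniform in $n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:aper} and Fact~\ref{fct:landau}, there are $\Oh(ng)$ different aperiodic p-squares.

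Call a run $R$ \emph{rare} if $M(R)\le K$, and \emph{frequent} otherwise.
A frequent run gets weight $\omega(R)=K/M(R)$.
A rare run gets weight $1$ if no run further to the right spells the same word, and weight $0$ otherwise.
In each class of p-matching runs, the value $D(R)$ is constant, and the total weight is at least the number of different words spelled by these runs.
Hence the number of different periodic p-squares is at most $\sum_R\omega(R)D(R)$.
By Lemma~\ref{lem:gen}, this is at most $\sum_{x=0}^{n-1}\mathit{load}(x)$, where
$$\mathit{load}(x)=\sum_{R\,:\,x\in\core(R)}\omega(R)\,c_\sigma\min(\eta(R),g)\ +\sum_{R\,:\,x\in\early(R)}\omega(R)\,\frac g4.$$

Fix $x$, and let $R_1,\ldots,R_h$ be the runs whose cores contain $x$.
By Lemma~\ref{lem:nest}(a), we can order them by strictly increasing $\per$.
By Lemma~\ref{lem:nest}(c),
\begin{equation}\label{eq:chain}
M(R_i)\ge M(R_{i+1})\cdot\eta(R_{i+1})/2\ge2M(R_{i+1}).
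\end{equation}
Thus the frequent runs come first, say $R_1,\ldots,R_{j-1}$, and their weights sum to less than $2$.
They contribute $\Oh(g)$ to $\mathit{load}(x)$.

Now consider the rare runs $R_j,\ldots,R_h$, if there are any.
By~\eqref{eq:chain}, $\prod_{i>j}(\eta(R_i)/2)\le M(R_j)\le K$.
The function $y/\ln(y/2)$ increases for $y\ge6$, so $\min(\eta,g)\le g\ln(\eta/2)/\ln(g/2)$ for every $\eta\ge\tau$. Therefore
$$\sum_{i=j}^h\min(\eta(R_i),g)\le g+\frac{g\ln K}{\ln(g/2)}.$$

Finally, suppose that $x\in\early(R_i)$ and $i'<i$.
By Lemma~\ref{lem:nest}(b), shifting $R_{i'}$ to the right by $\per(R_i)\,r(R_i)$ gives a run inside $R_i$.
By the definition of $r(R_i)$, this run spells the same word as $R_{i'}$.
So $R_{i'}$ has weight $0$ if it is rare.
Consequently, at most one rare run of positive weight appears in the second sum of $\mathit{load}(x)$.

Altogether, $\mathit{load}(x)\le c_\sigma\,g\ln K/\ln(g/2)+\Oh(g)$, and the theorem follows.
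\end{proof}

\section{Products of conjugates of a permutation of maximum order}\label{sec:perm}
Let $f$ be a permutation of $\Sigma$ of order $g$ whose non-trivial cycles have pairwise coprime prime-power lengths (Fact~\ref{fct:landau}).
We look for $d$ conjugates of $f$ such that almost all of the $g^d$ products of their powers are distinct, with $g^d$ close to $\sigma!$ on the logarithmic scale.
Random conjugates will work.
The difficulty is that many powers of $f$ move only a few letters, so their conjugacy classes are small.

The \emph{support} of a permutation is the set of letters that it moves.
For $k\in\mathbb Z_g$, let $s(k)$ be the size of the support of $f^k$.
Note that $s(k)\ge2$ for $k\ne0$.

\begin{lemma}\label{lem:powers}
For large $\sigma$ and every $s$, the following hold.
\begin{enumerate}
\item[(a)] At most $4^s$ residues $k$ satisfy $s(k)=s$.
\item[(b)] At most $(\sigma+1)^{\sqrt{2s}}$ residues $k$ satisfy $s(k)\le s$.
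\item[(c)] Every power of $f$ has at most $\sigma^{0.8}$ non-trivial cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
The power $f^k$ rotates some cycles of $f$ and fixes the others pointwise.
The rotated cycles have distinct lengths with sum $s(k)$, and their rotations determine $k$.

(a) There are at most $2^s$ sets of lengths with sum $s$.
For each set, the number of rotations is at most the product of the lengths, which is at most $2^s$.

(b) At most $\sqrt{2s}$ cycles are rotated.
Choose one letter on each cycle of $f$ in advance.
Then $k$ is determined by the set of images of the chosen letters on the rotated cycles.

(c) The permutation $f$ has at most $\sqrt{2\sigma}$ non-trivial cycles.
A cycle of prime length yields at most one non-trivial cycle of $f^k$.
Consider a cycle of length $p^a$ with $p$ prime and $a\ge2$, so that $p\le\sqrt\sigma$. Let $y=\sigma^{0.51}$.
By the prime number theorem, more than $\sqrt{2\sigma}$ primes lie between $y$ and $2y$, so one of them, $p'$, does not divide $g$.
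If $p^a\ge4y$, we could replace the cycle by two cycles of lengths $p^{a-1}$ and $p'$.
This would multiply the order by $p'/p>1$, which is impossible.
Hence $p^a<4y$ and $p<2\sqrt y$.
All such cycles together contain fewer than $8y^{1.5}=8\sigma^{0.765}$ letters, and (c) follows.
\end{proof}

We need three bounds on the probability that a random product takes a given value.

\begin{lemma}\label{lem:prob}
Let $x_1,\ldots,x_m$ be independent random permutations of $\Sigma$, each uniform on a conjugacy class.
Let their supports have sizes $s_1,\ldots,s_m$, with sum $S\ge2$.
For a fixed permutation $z$, let $P=\Pr[x_1\cdots x_m=z]$.
\begin{enumerate}
\item[(a)] If $S\le\sigma$, then $P\le(2\e S/\sigma)^{S/2}$.
\item[(b)] If $m=1$, then $P\le1/\ceil{S/3}!$.
\item[(c)] If every $x_i$ has at most $c$ non-trivial cycles and $s_i\ge s\ge3$, then for every $\eps\in(0,1)$,
$$P\le2^\sigma(1-\eps)^S+\sigma^{cm}(\e/s)^{(1-\eps)\sigma}.$$
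\end{enumerate}
\end{lemma}
\begin{proof}
The supports $T_1,\ldots,T_m$ are independent uniform subsets of the given sizes. Let $T$ be their union.
For a fixed set $A$, we have $\Pr[T\subseteq A]\le(|A|/\sigma)^S$.

(a) Suppose that the product is $z$, and let $T_z$ be the support of $z$.
Then $T_z\subseteq T$.
A letter that lies in exactly one $T_i$ is moved by the product, so $|T\setminus T_z|\le S/2$.
This leaves at most $(2\e\sigma/S)^{S/2}$ possible sets $T$.
Each has at most $S$ elements, so it arises with probability at most $(S/\sigma)^S$.

(b) Take a permutation $x$ in the class. Its support contains at least $S/3$ disjoint pairs of the form $(a,x(a))$.
Conjugating $x$ by the permutations of the second members of these pairs gives pairwise distinct results.

(c) The probability that $|T|\le(1-\eps)\sigma$ is at most $2^\sigma(1-\eps)^S$.
Condition on any supports with $|T|>(1-\eps)\sigma$, and let $F_i=T_i\setminus(T_1\cup\dots\cup T_{i-1})$.
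We reveal the permutations in the order $x_m,\ldots,x_1$.
Once $x_{i+1},\ldots,x_m$ are known, the equation reads $x_1\cdots x_i=z_i$ for a known permutation $z_i$.
As $x_1,\ldots,x_{i-1}$ fix $F_i$ pointwise, it requires $x_i^{-1}(b)=z_i^{-1}(b)$ for all $b\in F_i$.
At most $(s_i-|F_i|)!$ permutations of $T_i$ satisfy this requirement.

Given $T_i$, the permutation $x_i$ is uniform on a conjugacy class of the symmetric group on $T_i$.
This class has at least $s_i!/\sigma^c$ elements, because a permutation commuting with $x_i$ is determined by the images of one letter from each cycle.
Using $s_i!/(s_i-|F_i|)!\ge(s_i/\e)^{|F_i|}$, we see that the requirement holds with probability at most $\sigma^c(\e/s)^{|F_i|}$.
We multiply these bounds and note that $\sum_i|F_i|=|T|$.
\end{proof}

For permutations $f_1,\ldots,f_d$ and $\bj\in[0\dd g)^d$, let $\pi(\bj)=f_d^{j_d}\cdots f_1^{j_1}$.
We call $\bj$ \emph{good} if $\pi(\bj')\ne\pi(\bj)$ for all $\bj'\ne\bj$.

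\begin{lemma}\label{lem:good}
Let $0<\eps\le\frac1{20}$, let $\sigma$ be sufficiently large in terms of $\eps$, and let $d\ge1$ satisfy $g^d\le\sigma^{(1-3\eps)\sigma}$.
Then there are conjugates $f_1,\ldots,f_d$ of $f$ for which at most $\eps g^d$ tuples are not good.
\end{lemma}
\begin{proof}
Choose $f_1,\ldots,f_d$ independently and uniformly among the conjugates of $f$.
For $\bk\in\mathbb Z_g^d$, let $P(\bk)$ be the probability that $f_d^{k_d}\cdots f_1^{k_1}$ is the identity.
The factors $f_i^{k_i}$ are independent and uniform on conjugacy classes.

We first show that $\Pr[\pi(\bj)=\pi(\bj')]=P(\bj-\bj')$.
We have $\pi(\bj')^{-1}\pi(\bj)=f_1^{-j'_1}Cf_1^{j_1}$, where $C$ is the analogous expression in $f_2,\ldots,f_d$.
This permutation is conjugate to $Cf_1^{j_1-j'_1}$.
Since $f_1$ is a uniform conjugate independent of $C$, the distribution of the class of $Cf_1^{j_1-j'_1}$ depends on $C$ only through its class.
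By induction, the class of $\pi(\bj')^{-1}\pi(\bj)$ is distributed as the class of $f_d^{j_d-j'_d}\cdots f_1^{j_1-j'_1}$, which gives the identity.

Thus the expected fraction of tuples that are not good is at most $\sum_{\bk\ne0}P(\bk)$.
It suffices to prove that this sum tends to $0$ as $\sigma\to\infty$, uniformly in $d$.

The distribution of a product of independent conjugation-invariant permutations does not depend on their order.
So we may bound $P(\bk)$ by applying Lemma~\ref{lem:prob} to any subset of the factors, after conditioning on the others.
By Fact~\ref{fct:landau}, $d\le\sigma^{1/2+o(1)}$.
Let $m=\ceil{\sigma^{2\eps}}$, $\gamma=10^{-4}$, and $S(\bk)=\sum_is(k_i)$.
A coordinate $i$ is \emph{large} if $s(k_i)\ge\sigma^{1-\eps}$.
The following three cases cover all $\bk\ne0$.

\smallskip\noindent\emph{Case 1: at least $m$ coordinates are large.}
We apply Lemma~\ref{lem:prob}(c) to $m$ of them, with $c=\sigma^{0.8}$ by Lemma~\ref{lem:powers}(c).
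Their supports have total size at least $\sigma^{1+\eps}$, and $cm\le2\sigma^{0.9}$. Hence
$$P(\bk)\le2^\sigma\exp(-\eps\sigma^{1+\eps})+\sigma^{-(1-\eps)^2\sigma}\exp(\Oh(\sigma))\le\sigma^{-(1-2\eps)\sigma}.$$
There are at most $g^d$ tuples, so this case contributes at most $\sigma^{-\eps\sigma}$.

\smallskip\noindent\emph{Case 2: fewer than $m$ coordinates are large, and $S(\bk)>\gamma\sigma$.}
By Lemma~\ref{lem:powers}(b), the number of such tuples is at most
$$2^d\,g^m\,(\sigma+1)^{d\sqrt{2\sigma^{1-\eps}}}\le\exp\left(\sigma^{1-\eps/2+o(1)}\right).$$
If $s(k_i)\ge\gamma\sigma/2$ for some $i$, we apply Lemma~\ref{lem:prob}(b) to that factor.
Otherwise, some set of factors has total support size between $\gamma\sigma/2$ and $\gamma\sigma$, and we apply Lemma~\ref{lem:prob}(a) to it.
Either way, $P(\bk)\le\exp(-\gamma\sigma)$. So this case contributes $o(1)$.

\smallskip\noindent\emph{Case 3: $S(\bk)\le\gamma\sigma$.}
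We count the tuples with $S(\bk)=S$, for a given $S\ge2$.
At most $S/2$ coordinates are non-zero, and they can be selected in at most $(2\e\max(1,d/S))^{S/2}$ ways.
Their support sizes can be chosen in at most $2^S$ ways.
By Lemma~\ref{lem:powers}(a), their values can then be chosen in at most $4^S$ ways.
By Lemma~\ref{lem:prob}(a), these tuples contribute at most
$$\left(256\,\e^2\max(S,d)/\sigma\right)^{S/2}.$$
For large $\sigma$, this is at most $2^{-S}$ for every $S\le\gamma\sigma$.
For every fixed $S$, it tends to $0$.
Hence the sum over $S$ is $o(1)$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}
We build a word with $d$ levels of nested repetitions of exponent $g$, one level for each permutation from Lemma~\ref{lem:good}.
Each level generates about $g/4$ p-square fragments per letter.
A synchronizer shows that almost all of them are different.

\begin{lemma}\label{lem:lower}
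Let $0<\eps\le\frac1{20}$, let $\sigma$ be sufficiently large in terms of $\eps$, and let $n\ge g^2$. Then
$$\SQ(n,\sigma)\ge\left(\tfrac14-\eps\right)ng\cdot\max\bigl(1,\,(1-3\eps)\Lambda-2\bigr).$$
\end{lemma}
\begin{proof}
Let $d$ be the largest integer such that $g^{d+1}\le n$ and $g^d\le\sigma^{(1-3\eps)\sigma}$.
Then $d\ge\max(1,(1-3\eps)\Lambda-2)$.
Take $f_1,\ldots,f_d$ from Lemma~\ref{lem:good}.
Let $q_1=\floor{n/g^d}$, so that $q_1\ge g\ge\sigma+1$, and let $t=q_1-\sigma+1\ge2$. We define
$$W_0=0^t\,1\,2\cdots(\sigma-1),\qquad W_i=W_{i-1}\,f_i(W_{i-1})\,f_i^2(W_{i-1})\cdots f_i^{g-1}(W_{i-1})\quad(1\le i\le d).$$
The word $W_d$ has length $N=q_1g^d$, and $(1-1/g)n\le N\le n$.
It is a concatenation of \emph{blocks} $\pi(\bj)(W_0)$, one for each $\bj\in[0\dd g)^d$.
We call a block good if its tuple is good.
Since $W_0$ contains every letter, a good block differs from all other blocks.

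For each $i\in\{1,\ldots,d\}$, the word $W_d$ is also a concatenation of renamed copies of $W_i$.
Each copy has length $gq_i$ and p-period $q_i=|W_{i-1}|$.
In each copy, we select all fragments of length $2jq_i$ for $1\le j\le g/2$.
They are p-squares, and their number is at least
$$\sum_{j=1}^{\floor{g/2}}(g-2j)\,q_i\ \ge\ \frac{g-2}4\,|W_i|.$$
Fragments selected for different $i$ have different lengths.
So at least $dN(g-2)/4$ fragments are selected in total, and at most $dg/2$ of them start at any one position.

A selected fragment has length at least $2q_1$, so it contains a complete block.
We discard the fragment if its first complete block is not good.
Each block is the first complete block for at most $q_1$ starting positions.
Hence we discard at most $\eps g^d\cdot q_1\cdot dg/2=\eps Ndg/2$ fragments.

We claim that the remaining fragments spell different words.
In $W_d$, a factor of the form $aab$, for letters $a\ne b$, starts exactly at offset $t-2$ of each block.
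It cannot cross a boundary between blocks, because every block starts with two equal letters and ends with two different ones.
Such a factor is therefore a synchronizer: it lets us read the block boundaries off any selected p-square.
So the word spelled by a remaining fragment determines the offset and the content of its first complete block.
That block is good, so this determines the position of the fragment, and the claim follows.

After padding $W_d$ to length $n$, we get
$$\SQ(n,\sigma)\ge dN\left(\frac{g-2}4-\frac{\eps g}2\right)\ge\left(\tfrac14-\eps\right)ngd.\qedhere$$
\end{proof}

Together, the two bounds determine $\SQ(n,\sigma)$.

\begin{theorem}\label{thm:main}
For all $\sigma\ge2$ and $n\ge g(\sigma)^2$,
$$\SQ(n,\sigma)=\Theta\left(n\,g(\sigma)\,\frac{\ln\min(n,\sigma!)}{\ln g(\sigma)}\right),$$
with absolute implied constants.
If $\sigma\to\infty$ and $\ln n/\ln g(\sigma)\to\infty$, then the ratio of $\SQ(n,\sigma)$ to the expression in parentheses tends to $\frac14$.
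In particular, for $\sigma\to\infty$ and $n\ge\sigma!$,
$$\SQ(n,\sigma)=\left(\tfrac14+o(1)\right)n\,g(\sigma)\sqrt{\sigma\ln\sigma}.$$
\end{theorem}
\begin{proof}
For $n\ge g^2$, we have $\Lambda\ge1$.
For large $\sigma$, the first statement follows from Theorem~\ref{thm:upper} and Lemma~\ref{lem:lower} with $\eps=\frac1{20}$.
For bounded $\sigma$, both sides are $\Theta(n)$, by Fact~\ref{fct:hamai} and the example $0^n$.

By Fact~\ref{fct:landau} and Stirling's formula, $\ln\sigma!/\ln g=(1+o(1))\sqrt{\sigma\ln\sigma}$.
Under the assumptions of the second statement, we thus have $\Lambda\to\infty$.
The additive term in Theorem~\ref{thm:upper} is then negligible, and Lemma~\ref{lem:lower} applies with every fixed $\eps$.
For $n\ge\sigma!$, we have $\Lambda=\ln\sigma!/\ln g$, which gives the last formula.
\end{proof}

Fact~\ref{fct:nrw} and Theorem~\ref{thm:upper} now bound the cost of listing p-squares, and Theorem~\ref{thm:main} shows that the output alone can be this large.

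\begin{corollary}
All different p-squares in a word of length $n$ over $\sigma$ letters can be reported in $\Oh(n\,g(\sigma)\sqrt{\sigma\log\sigma})$ time.
For $n\ge\sigma!$, no algorithm that lists them one by one is asymptotically faster in the worst case.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AG} A.~Apostolico and R.~Giancarlo. Periodicity and repetitions in parameterized strings. \emph{Discrete Appl.\ Math.} 156, 2008.
\bibitem{Baker} B.~S. Baker. Parameterized pattern matching: Algorithms and applications. \emph{J.\ Comput.\ Syst.\ Sci.} 52, 1996.
\bibitem{BL} S.~Brlek and S.~Li. On the number of squares in a finite word. \emph{Comb.\ Theory} 5, 2025.
\bibitem{FS} A.~S. Fraenkel and J.~Simpson. How many squares can a string contain? \emph{J.\ Comb.\ Theory Ser.~A} 82, 1998.
\bibitem{GGL} P.~Gawrychowski, S.~Ghazawi, and G.~M. Landau. Order-preserving squares in strings. In \emph{CPM 2023}.
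\bibitem{HNI} R.~Hamai, Y.~Nakashima, and S.~Inenaga. The parameterized periodicity lemma. arXiv:2608.21912, 2026.
\bibitem{HTNIB} R.~Hamai, K.~Taketsugu, Y.~Nakashima, S.~Inenaga, and H.~Bannai. On the number of non-equivalent parameterized squares in a string. In \emph{SPIRE 2024}.
\bibitem{anti} T.~Kociumaka, J.~Radoszewski, W.~Rytter, J.~Straszy\'nski, T.~Wale\'n, and W.~Zuba. Efficient representation and counting of antipower factors in words. In \emph{LATA 2019}; full version on arXiv.
\bibitem{KRRW} T.~Kociumaka, J.~Radoszewski, W.~Rytter, and T.~Wale\'n. Maximum number of distinct and nonequivalent nonstandard squares in a word. \emph{Theor.\ Comput.\ Sci.} 648, 2016.
\bibitem{Landau} E.~Landau. \"Uber die Maximalordnung der Permutationen gegebenen Grades. \emph{Arch.\ Math.\ Phys.} (3) 5, 1903.
\bibitem{NRW} Y.~Nakashima, J.~Radoszewski, and T.~Wale\'n. Fast computation of $k$-runs, parameterized squares, and other generalised squares. In \emph{ESA 2025}; arXiv:2509.02179.
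\end{thebibliography}
\end{document}
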